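\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{warn}[equation]{Warning}
\newtheorem{oprob}[equation]{Open Problem}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ul}{\underline}
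\newcommand{\cn}{\colon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Finite groups, stable $n$-types, and $S^{-1}S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which stable $n$-types of finite type arise when Quillen's
$S^{-1}S$ construction is applied to a symmetric monoidal groupoid whose
automorphism groups are finite. They are exactly those with finite higher
homotopy groups that either have infinite $\pi_0$ or are 1-types. In
particular, every Postnikov section of the sphere spectrum arises in this way.
The method has two further consequences. First, up to a summand $H\bZ$, every
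finite homotopy coherent diagram of $\pi$-finite spectra lifts to a diagram of
such groupoids. Second, up to the same summand, the $p$-completion of any
connected spectrum of finite type is the limit of the $K$-theory spectra of a
tower of such groupoids. Moore spectra show that the tower cannot always be
replaced by a single groupoid.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Some of the oldest examples in infinite loop space theory come from finite
groups. The symmetric groups give the sphere spectrum \cite{BP}, and the
classical groups over a finite field give the algebraic $K$-theory of that
field and its relatives \cite{Q72,FP}. In each case the groups assemble into a
symmetric monoidal groupoid $S$ with faithful translations, and Quillen's
category $S^{-1}S$ \cite{Gr} models the zeroth space of the associated spectrum
$K(S)$. Thomason \cite{Th} later proved that every connective spectrum is the
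$K$-theory of some symmetric monoidal category. His categories are far from
being groupoids of finite groups, so his theorem does not say how much of
stable homotopy theory the original method can reach.

We answer that question for stable $n$-types of finite type, meaning connective
spectra whose homotopy groups are finitely generated and vanish above degree
$n$. Picard groupoids model the case $n=1$, and the established way to go
further is to raise the categorical dimension along with $n$
\cite{GJO19,MOPSV}. As part of that program Gurski, Johnson, and Osorno
\cite{GJO} extended $S^{-1}S$ to 2-groupoids. We stay in dimension one and
allow objects that are not invertible. Say that a groupoid has \emph{finite
isotropy} if each of its objects has a finite automorphism group. The following
is our main result; it is proved in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:main}
Let $E$ be a stable $n$-type of finite type, for any $n$. The following are
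equivalent.
\begin{enumerate}
\item\label{main:1} There is a symmetric monoidal groupoid $S$ with finite
  isotropy such that $K(S)\simeq E$.
\item\label{main:2} There is such an $S$ which is permutative and has faithful
  translations, so that $B(S^{-1}S)\simeq\Omega^\infty E$.
\item\label{main:3} The groups $\pi_iE$ are finite for $i\ge1$, and either
  $\pi_0E$ is infinite or $\pi_iE=0$ for all $i\ge2$.
\end{enumerate}
\end{thm}

\noindent The equivalence $K(S)\simeq E$ is one of spectra. It realizes all the
stable $k$-invariants of $E$, and the groups $K_i(S)$ vanish for every $i>n$.
The theorem applies to each Postnikov section $\tau_{\le n}\mathbb S$ of the
sphere. It also applies to $H\bZ\oplus\tau_{\le n}(X/m)$ for any connective
spectrum $X$ of finite type and any $m\ge1$. We describe two companion results
in Sections~\ref{sec:intro-diagrams} and~\ref{sec:intro-towers}.

\subsection{Diagrams of spectra}\label{sec:intro-diagrams}

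A model for a class of spectra should also account for maps and for homotopies
between them. Recall that a spectrum is \emph{$\pi$-finite} if it has finitely
many nonzero homotopy groups and all of them are finite.

\begin{thm}\label{thm:diagrams}
Let $\cD$ be a category with finitely many objects and morphisms, and let $E$
be a homotopy coherent $\cD$-diagram of connective $\pi$-finite spectra. There
is a pseudofunctor $S$ from $\cD$ to symmetric monoidal groupoids with finite
isotropy and faithful translations, together with an equivalence of diagrams
\[
K(S)\simeq E\oplus H\bZ .
\]
Here $H\bZ$ is a constant diagram.
\end{thm}

\noindent For example, every coherent action of a finite group on such a
spectrum comes, after adding $H\bZ$, from an action on a groupoid with finite
isotropy.

\begin{warn}
The summand $H\bZ$ cannot be omitted. If $S$ has finite isotropy and $K_0(S)$
is torsion, then $K(S)$ is a 1-type (Proposition~\ref{prop:restrictions}). In
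particular, the groupoids we construct have infinitely many isomorphism classes
of objects.
\end{warn}

\subsection{Spectra that are not truncated}\label{sec:intro-towers}

Finiteness of the homotopy groups is not enough once infinitely many of them
are nonzero. We show in Corollary~\ref{cor:moore} that the Moore spectrum
$\Sigma^\infty(S^2\cup_pe^3)$ is not the connected cover of $K(S)$ for any $S$
with finite isotropy. The obstruction disappears if finite groups are replaced
by towers of finite groups, as in the passage from $GL_r(\bZ/p^j)$ to
$GL_r(\bZ_p)$.

\begin{thm}\label{thm:towers}
Let $E$ be a connected spectrum of finite type and let $p$ be a prime. There is
a tower $\cdots\to S_2\to S_1$ of symmetric monoidal groupoids with finite
isotropy and faithful translations, whose functors are full and bijective on
isomorphism classes, such that
\[
\lim_jK(S_j)\simeq E^\wedge_p\oplus H\bZ .
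\]
\end{thm}

\noindent Thus the connected covers of $MU$, of $\mathit{tmf}$, and of the
connective Morava $K$-theories all have $p$-adic models made from profinite
groups with a block sum. We do not classify the untruncated spectra that come
from a single groupoid, and the following case seems the most interesting one.

\begin{oprob}
Is there a symmetric monoidal groupoid $S$ with finite isotropy such that
$K(S)$ agrees with $MU$, or with $\mathit{tmf}$, after passing to connected
covers and completing at $p$?
\end{oprob}

\subsection{Relation to other realization theorems}

Mandell \cite{Ma} gave a second proof of Thomason's theorem, again with
non-invertible morphisms. A preprint of Fuentes-Keuthan \cite{FK} states that
groupoids suffice in that theorem; it puts no condition on their automorphism
groups, and we do not use it. Lehner \cite{Le} extended $S^{-1}S$ to all
$E_r$-spaces with $r\ge2$. Our construction depends on choices, so it does not
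address the request in \cite{GJO} for a functorial replacement with faithful
translations.

Theorem~\ref{thm:main} is a stable relative of the theorem of Kan and Thurston
\cite{KT}, which realizes the homology of any connected space by a discrete
group. Their proof glues classifying spaces together, and the resulting
amalgams are infinite. We instead climb the Postnikov tower and kill each
$k$-invariant by a group extension. For a single finite group, killing a class
by an extension is the mechanism behind Serre's good groups, and behind Ellis's
finite simplicial models for $\pi$-finite spaces \cite{El}. The difficulty here
is that infinitely many groups must be extended at once. The extensions must
respect block sums, and the class must die as a map of $E_\infty$-spaces.

Theorem~\ref{thm:cover} overcomes this difficulty. It can be read as a uniform
and multiplicative version of the fact that a right-angled Artin group has the
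mod $p$ cohomology of its pro-$p$ completion \cite{Lo}, and its proof rests on
Fr\"oberg's theorem \cite{Fr} about partially commutative algebras. We work
with commutative $\cI$-monoids in the sense of Sagave and Schlichtkrull
\cite{SS}. The extensions introduce unwanted homology, which we remove by the
orbit count familiar from Steenrod's construction of reduced powers.

\subsection*{Outline}
Section~\ref{sec:gc} collects what we need about group completion and proves
that condition~\eqref{main:3} of Theorem~\ref{thm:main} is necessary.
Section~\ref{sec:block} introduces block systems of finite $p$-groups and shows
how to kill a cohomology class on one. Section~\ref{sec:res} applies this
repeatedly to resolve a $\pi$-finite spectrum by finite groupoids. In
Section~\ref{sec:S} we assemble a resolution into one symmetric monoidal
groupoid, compute its $K$-theory, and prove the three theorems above.

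\section{Group completion and finite isotropy}\label{sec:gc}

After fixing conventions in Section~\ref{sec:conv}, we describe in
Section~\ref{sec:ops} three operations that preserve finite isotropy and have a
known effect on $K$-theory. Section~\ref{sec:restr} gives the restrictions that
finite isotropy places on $K(S)$.

\subsection{Definitions and conventions}\label{sec:conv}
We refer to \cite{HA} for the language of $\infty$-categories.
\begin{itemize}
\item Limits, colimits, and fibers of spaces and spectra are the homotopy
  invariant ones.
\item A spectrum $E$ is \emph{connected} if $\pi_iE=0$ for $i\le0$. A
  $\pi$-finite spectrum is \emph{$p$-primary} if its homotopy groups are
  $p$-groups.
\item We identify a symmetric monoidal groupoid with its classifying space, a
  1-truncated $E_\infty$-space. Functors between such groupoids are strong
  symmetric monoidal.
\item For an $E_\infty$-space $M$, we write $K(M)$ for the connective spectrum
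  whose zeroth space is the group completion of $M$.
\item We write $\mathbf n$ for the set $\{1,\dots,n\}$.
\end{itemize}

\begin{thm}[\cite{MS,Gr}]\label{thm:gc}
For any $E_\infty$-space $M$ and homology theory $h$, the natural map
\[
h_*(M)[(\pi_0M)^{-1}]\to h_*(\Omega^\infty K(M))
\]
is an isomorphism. If $S$ is a symmetric monoidal groupoid whose translations
$-\oplus z$ are faithful, then $B(S^{-1}S)\simeq\Omega^\infty K(S)$.
\end{thm}

\noindent The references treat ordinary homology. The general case follows from
the Atiyah--Hirzebruch spectral sequence, because localization is exact. For a
groupoid $S$, restricting to the identity component gives
\begin{equation}\label{eq:colim}
h_*(\Omega_0^\infty K(S))\cong\colim_xh_*(B\Aut(x)),
\end{equation}
a filtered colimit along translations.

\begin{lem}\label{lem:criterion}
Let $f\cn M'\to M$ be a map of $E_\infty$-spaces. Suppose that, with
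coefficients in each prime field, $H_*(M')\to H_*(M)$ becomes an isomorphism
after inverting $\pi_0M'$. Then $K(f)$ is an equivalence.
\end{lem}
\begin{proof}
The hypothesis in degree zero shows that inverting $\pi_0M'$ turns $\pi_0M$
into a group. By Theorem~\ref{thm:gc}, $\Omega^\infty K(f)$ is therefore a
homology isomorphism. A homology isomorphism of infinite loop spaces is an
equivalence.
\end{proof}

\subsection{Three operations on symmetric monoidal groupoids}\label{sec:ops}

\begin{lem}\label{lem:faithful}
Let $S$ be a symmetric monoidal groupoid with finite isotropy. There is a
natural quotient $S\to\bar S$, with the same objects, such that $\bar S$ has
faithful translations and $K(S)\simeq K(\bar S)$.
\end{lem}
\begin{proof}
Identify parallel morphisms $f$ and $g$ whenever $f\oplus1_z=g\oplus1_z$ for
some $z$. This relation is compatible with composition and sum, and the
quotient has faithful translations. For each $x$, the kernel of
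$\Aut_S(x)\to\Aut_{\bar S}(x)$ is finite, so translation by a single object $z$
kills it. We obtain a homomorphism $\Aut_{\bar S}(x)\to\Aut_S(x\oplus z)$ whose
composites with the quotient maps are the translations in $S$ and in $\bar S$.
Hence Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{lem}\label{lem:telescope}
Let $S_1\to S_2\to\cdots$ be a sequence of symmetric monoidal groupoids. The
disjoint union $S=\coprod_jS_j$ has a symmetric monoidal structure, natural in
the sequence, for which $K(S)\simeq\colim_jK(S_j)$.
\end{lem}
\begin{proof}
Form the sum of $x\in S_i$ and $y\in S_j$ by sending both to $S_{\max(i,j)}$
and adding them there. The unit is that of $S_1$, and the functor
$S\to\colim S_j$ is symmetric monoidal. Let $e_j$ be the unit object of $S_j$.
Translation by $e_j$ is the given functor $S_i\to S_j$ for $i\le j$, and is the
identity on $S_i$ for $i\ge j$. Inverting all the $e_j$ therefore turns
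$H_*(S)$ into $\colim H_*(S_j)$. Now use Lemma~\ref{lem:criterion} and the fact
that $K$ preserves filtered colimits.
\end{proof}

\begin{lem}\label{lem:basechange}
Let $S$ have faithful translations, and let $\phi\cn\pi\to K_0(S)$ be a
homomorphism of abelian groups with torsion cokernel. Let $\phi^*S$ be the full
subgroupoid of $S\times\pi$ on the pairs $(x,\lambda)$ with
$[x]=\phi(\lambda)$. Then
\[
K(\phi^*S)\simeq K(S)\times_{HK_0(S)}H\pi .
\]
\end{lem}
\begin{proof}
The projection $\phi^*S\to S$ is an isomorphism on automorphism groups. It is
cofinal, since every object of $S$ has a positive multiple in its image. By the
cofinality theorem \cite[IV.4.11]{We} it induces isomorphisms on $K_i$ for
$i\ge1$.

It remains to show that $K_0(\phi^*S)\to\pi$ is bijective. Given $\lambda$,
write $\phi(\lambda)=[x]-[y]$. By cofinality we may assume $[y]=\phi(\mu)$ for
some $\mu$, and then $\lambda$ is the image of $[(x,\lambda+\mu)]-[(y,\mu)]$.
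Given objects $(x,\lambda)$ and $(x',\lambda)$, we have
$x\oplus z\cong x'\oplus z$ for some $z$. We may take $z$ in the image of
$\phi^*S$, so the two objects have the same class.
\end{proof}

\subsection{Restrictions on $K(S)$}\label{sec:restr}

\begin{prop}\label{prop:restrictions}
Let $S$ be a symmetric monoidal groupoid with finite isotropy, and let
$X=\Omega^\infty_0K(S)$.
\begin{enumerate}
\item\label{r:1} The groups $K_i(S)$ are torsion for $i\ge1$.
\item\label{r:2} If $K_0(S)$ is torsion, then $K_i(S)=0$ for $i\ge2$.
\item\label{r:3} At every prime, the height one Morava $K$-theory $K(1)_*(X)$
  is concentrated in even degrees.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:colim}, the $H$-space $X$ is rationally acyclic. This
gives~\eqref{r:1}. For a finite group $G$, Atiyah \cite{At} showed that
$KU^1(BG)=0$ and that $KU^0(BG)$ is torsion-free. Hence $K(1)_*(BG)$ is even,
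and \eqref{r:3} also follows from \eqref{eq:colim}.

For \eqref{r:2}, Lemma~\ref{lem:faithful} lets us assume that translations are
faithful. Given $x$, choose $r\ge1$ and $y$ with $x^{\oplus r}\oplus y\cong y$.
The translation $\Aut(y)\to\Aut(x^{\oplus r}\oplus y)$ is an injection between
finite groups of the same order, so it is onto. The first summand gives an
embedding of $\Aut(x)$ that commutes with this image. Thus $\Aut(x)$ is
abelian. It follows that the groups $\Aut(x)$ themselves form a filtered
system; call its colimit $G$. By \eqref{eq:colim} we have $\pi_1X=H_1(X)=G$,
and $X\to BG$ is a homology isomorphism. Both spaces are simple, so this map is
an equivalence.
\end{proof}

\begin{cor}\label{cor:moore}
Let $Y=S^2\cup_pe^3$. There is no symmetric monoidal groupoid $S$ with finite
isotropy such that $\tau_{\ge1}K(S)\simeq\Sigma^\infty Y$.
\end{cor}
\begin{proof}
The space $Y$ is a stable retract of $\Omega^\infty\Sigma^\infty Y$, and
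$K(1)_3(Y)\ne0$ at the prime $p$.
\end{proof}

\section{Block systems and their covers}\label{sec:block}

Fix a prime $p$. The purpose of this section is Theorem~\ref{thm:cover}, which
kills a multiplicative cohomology class on a family of finite $p$-groups. The
families are defined in Section~\ref{sec:blockdef}. Section~\ref{sec:bar}
contains two calculations with the bar construction, and
Section~\ref{sec:cover} combines them.

\subsection{Block systems}\label{sec:blockdef}

\begin{defn}
Let $\cI$ be the category of finite sets and injections, symmetric monoidal
under disjoint union. Let $\cM$ be the $\infty$-category of lax symmetric
monoidal functors $X$ from $\cI$ to spaces, with the cartesian product, such
that $X(\emptyset)$ is contractible.
\end{defn}

Lax symmetric monoidal functors on $\cI$ are the commutative algebras for Day
convolution \cite{Gl}. Their limits are computed objectwise. The constant
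functor $*$ is the unit for Day convolution, so it is a zero object of $\cM$.
In particular, the spaces $X(A)$ have canonical base points.

\begin{notn}\label{notn:ul}
For a spectrum $F$, let $\ul F\in\cM$ be obtained from the constant functor at
the $E_\infty$-space $\Omega^\infty F$ by replacing the value at $\emptyset$
with a point.
\end{notn}

\noindent Formally, $\ul F$ is the fiber of the map from the constant functor
to the right Kan extension of its restriction to $\{\emptyset\}$. Thus a map
$X\to\ul F$ in $\cM$ is the same as a map from $X$ to the constant functor, and
$F\mapsto\ul F$ preserves limits.

\begin{defn}
A \emph{block system} is a functor $Q$ from $\cI$ to groups such that
$Q(\emptyset)=1$, and such that the images of $Q(A)$ and $Q(A')$ in
$Q(A\sqcup A')$ always commute. It is \emph{bounded} if the $Q(A)$ are finite
$p$-groups whose exponent and nilpotency class have a bound independent of $A$.
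\end{defn}

A block system is the same as a lax symmetric monoidal functor to groups that
is trivial at $\emptyset$. Hence $Q\mapsto BQ$ identifies block systems with
the full subcategory of $\cM$ on the functors whose values are connected and
aspherical. Bounded block systems are closed under finite products, subsystems,
and central extensions by finite elementary abelian $p$-groups.

\subsection{The filtered bar construction}\label{sec:bar}

For an augmented $\Fp$-algebra $\Lambda$ with augmentation ideal $I$, let
$\BAR(\Lambda)$ be the simplicial vector space $n\mapsto\Lambda^{\otimes n}$
whose homology is $\Tor^\Lambda_*(\Fp,\Fp)$. The functor $\BAR$ is symmetric
monoidal, and $\BAR(\Fp G)=C_*(BG;\Fp)$ for a group $G$.

\begin{notn}
Let $\Fil^w\subset\BAR(\Lambda)$ be spanned by the subspaces
$I^{a_1}\otimes\dots\otimes I^{a_n}$ with $\sum a_i\ge w$, and put
$\BAR_{<w}(\Lambda)=\BAR(\Lambda)/\Fil^w$.
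\end{notn}

\noindent The functor $\BAR_{<w}$ is lax symmetric monoidal and depends only on
$\Lambda/I^w$. The associated graded of $\BAR(\Lambda)$ is $\BAR(\gr\Lambda)$.
We call this extra grading the \emph{weight}.

\begin{lem}\label{lem:uniform}
Let $Q$ be a bounded block system and let $k\ge1$. There is an integer $w>k$
such that, for every $A$, the map
\[
\BAR(\Fp Q(A))\to\BAR_{<w}(\Fp Q(A))
\]
is an isomorphism on $H_j$ for $j\le k$.
\end{lem}
\begin{proof}
For a group $G$, let $G_{(i)}=\{g:g-1\in I^i\}$. The Jennings--Lazard formula
expresses $G_{(i)}$ through the lower central series as
$\prod_{ap^b\ge i}\gamma_a(G)^{p^b}$ \cite[Chapters 11, 12]{DDMS}. So there is
an $s\ge1$, independent of $A$, such that $G=Q(A)$ has $G_{(s+1)}=1$. By
\cite{Q68}, $\gr\Fp G$ is the restricted enveloping algebra $u(\mathfrak g)$ of
$\mathfrak g=\bigoplus_{i=1}^sG_{(i)}/G_{(i+1)}$.

We claim that $\Tor_j^{u(\mathfrak g)}(\Fp,\Fp)$ lies in weights at most $jps$.
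This holds for any finite dimensional graded restricted Lie algebra in weights
$1,\dots,s$, by induction on the dimension. A nonzero homogeneous element $x$
of top weight is central and has $x^{[p]}=0$. It gives a weight-preserving
Hochschild--Serre spectral sequence
\[
\Tor_a^{u(\mathfrak g/x)}(\Fp,\Fp)\otimes\Tor_b^{\Fp[x]/x^p}(\Fp,\Fp)
\Rightarrow\Tor_{a+b}^{u(\mathfrak g)}(\Fp,\Fp).
\]
The second factor lies in weights at most $bps$, and the claim follows.

Take $w>kps$. The graded pieces of $\Fil^w$ then have no homology in degrees at
most $k$. The filtration is finite in each simplicial degree, since $I$ is
nilpotent. Hence $H_j(\Fil^w)=0$ for $j\le k$, and the long exact sequence
finishes the proof.
\end{proof}

\begin{defn}\label{defn:T}
Let $Q$ be a bounded block system. A \emph{letter} in a finite set $A$ is a
pair $(g,f)$, where $g\in Q(\mathbf n)$ for some $n\ge1$ and
$f\cn\mathbf n\to A$ is an injection. Two letters are \emph{disjoint} if their
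injections have disjoint images. Let $T(A)$ be the associative $\Fp$-algebra
generated by the finitely many letters in $A$, subject to the relations that
disjoint letters commute. We augment $T(A)$ by sending each letter to zero.
\end{defn}

The algebras $T(A)$ are graded by word length and form a lax symmetric monoidal
functor on $\cI$. The formula $\theta(g,f)=f_*(g)-1$ defines a monoidal natural
map of augmented algebras $\theta\cn T\to\Fp Q$.

Let $\cA$ be the $\infty$-category of lax symmetric monoidal functors from
$\cI$ to the connective derived $\infty$-category of $\Fp$. Equivalently, $\cA$
consists of the commutative algebras for Day convolution. It contains
$\BAR(T)$, $\BAR(\Fp Q)$, and their quotients $\BAR_{<w}$. Let $V(A)$ be the
vector space with basis the letters in $A$. Thus $V$ is a direct sum of
functors $\Fp[\cI(\mathbf n,-)]$ with $n\ge1$.

\begin{lem}\label{lem:free}
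The object $\BAR(T)$ of $\cA$ is the free commutative algebra on the shift
$V[1]$. The map $\BAR(T)\to\BAR_{<w}(T)$ is objectwise an isomorphism on $H_j$
for $j<w$.
\end{lem}
\begin{proof}
By Fr\"oberg's theorem \cite{Fr}, an algebra presented by commutation relations
between some pairs of its generators is Koszul. Thus $H_j\BAR(T(A))$ lies in
weight $j$, which proves the second assertion. Koszul duality also provides a
basis of $H_j\BAR(T(A))$. It consists of the cycles
\begin{equation}\label{eq:shuffle}
\sum_{\sigma\in\Sigma_j}\operatorname{sgn}(\sigma)\,
[x_{\sigma(1)}|\cdots|x_{\sigma(j)}],
\end{equation}
one for each set $\{x_1,\dots,x_j\}$ of pairwise disjoint letters.

The 1-cycles $[x]$ define a map $V[1]\to\BAR(T)$, and hence a map
$\Sym(V[1])\to\BAR(T)$ from the free algebra. The Day convolution of the
functors corepresented by $\mathbf n$ and $\mathbf n'$ is corepresented by
their disjoint union. So the $j$th Day power of $V$, evaluated at $A$, has as
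basis the ordered $j$-tuples of pairwise disjoint letters. No letter is
disjoint from itself, so $\Sigma_j$ acts freely on these tuples. Therefore the
homotopy orbits $\Sym^j(V[1])(A)$ have homology only in degree $j$, with one
basis element for each set of $j$ pairwise disjoint letters. That element maps
to the shuffle product of $[x_1],\dots,[x_j]$, which is \eqref{eq:shuffle}.
\end{proof}

\subsection{Killing a cohomology class}\label{sec:cover}

\begin{thm}\label{thm:cover}
Let $Q$ be a bounded block system, let $k\ge2$, and let
$\gamma\cn BQ\to\ul{\Sigma^kH\Fp}$ be a map in $\cM$. There are a bounded block
system $P$ and an objectwise surjection $P\to Q$ such that the restriction of
$\gamma$ to $BP$ is null in $\cM$.
\end{thm}
\begin{proof}
We first linearize the problem. Let $W=\Fp\oplus\Fp[k]$ be the trivial
square-zero $E_\infty$-algebra, regarded as a constant functor in $\cA$. Under
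multiplication, the component of $1$ in $\Omega^\infty W$ is a connected
$E_\infty$-space with one nonzero homotopy group. It is therefore
$\Omega^\infty\Sigma^kH\Fp$. The chains functor is symmetric monoidal and left
adjoint to $\Omega^\infty$, and the values of $BQ$ are connected. This gives an
equivalence
\[
\Map_\cM(BQ,\ul{\Sigma^kH\Fp})\simeq\Map_\cA(\BAR(\Fp Q),W),
\]
natural in $Q$. The null map corresponds to the augmentation followed by the
unit.

Objectwise truncation $\tau_{\le k}$ is compatible with Day convolution, and
$W$ is $k$-truncated. Hence $\Map_\cA(-,W)$ inverts every map that is
objectwise an isomorphism on $H_j$ for $j\le k$. Choose $w$ as in
Lemma~\ref{lem:uniform}. Then $\gamma$ factors through a map
\[
\bar\gamma\cn\BAR_{<w}(\Fp Q)\to W .
\]
Moreover, Lemma~\ref{lem:free} gives
\begin{equation}\label{eq:connected}
\pi_0\Map_\cA(\BAR_{<w}(T),W)\cong\pi_0\Map(V[1],W)\cong\prod\pi_1W=0,
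\end{equation}
because $k\ge2$.

We now define $P$. Let $\Lambda(A)$ be the quotient of $T(A)$ by the words of
length at least $w$. It is finite, and its augmentation ideal $\Lambda(A)_+$
has $w$th power zero. The groups $1+\Lambda(A)_+$ therefore form a bounded
block system. Put
\[
P(A)=\bigl\{(u,g)\in(1+\Lambda(A)_+)\times Q(A)\;:\;
\theta(u)=g\text{ in }\Fp Q(A)/I^w\bigr\}.
\]
This is a bounded block system. It surjects onto $Q$, since for nonempty $A$
every $g\in Q(A)$ equals $\theta(1+x)$ for some letter $x$.

By construction we have a commutative square of lax symmetric monoidal functors
to augmented algebras.
\[
\begin{tikzcd}
\Fp P\ar[r]\ar[d]&\Lambda\ar[d,"\theta"]\\
\Fp Q\ar[r]&\Fp Q/I^w
\end{tikzcd}
\]
Applying $\BAR_{<w}$ shows that the restriction of $\gamma$ to $BP$ corresponds
to the composite
\[
\BAR(\Fp P)\to\BAR_{<w}(\Lambda)=\BAR_{<w}(T)\xrightarrow{\theta}
\BAR_{<w}(\Fp Q)\xrightarrow{\bar\gamma}W .
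\]
By \eqref{eq:connected}, $\bar\gamma\theta$ is homotopic to the augmentation
followed by the unit. The first map preserves augmentations, so the same is
true of the whole composite.
\end{proof}

\begin{rmk}
Boundedness is what allows one $w$ to serve for all $A$. We could not let $w$
grow with $A$, because the algebras $\Lambda(A)$ would then fail to be
functorial in injections.
\end{rmk}

\section{Resolutions by finite groupoids}\label{sec:res}

Passing to a cover as in Theorem~\ref{thm:cover} changes homology. In this
section we add a second variable, a nonempty finite set $\Omega$, and take one
copy of the cover for each tuple of elements of $\Omega$. The symmetries of
$\Omega$ will cancel the change in Section~\ref{sec:S}. We define the relevant
maps in Section~\ref{sec:elem} and use them on a Postnikov tower in
Section~\ref{sec:postnikov}.

\subsection{Elementary maps}\label{sec:elem}

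Fix a finite category $\cD$ as in Theorem~\ref{thm:diagrams}. For
Theorems~\ref{thm:main} and~\ref{thm:towers} the terminal category suffices.
Let $\cF$ be the category of nonempty finite sets and all functions, and put
$\cC=\cF^\op\times\cD$. In this section a \emph{diagram} is a functor
$\cC\to\cM$. A \emph{bounded diagram} is one of the form $BQ$, where $Q$ is a
functor from $\cC$ to bounded block systems; the bound may depend on the object
of $\cC$. A functor $F$ from $\cD$ to spectra gives a diagram $\ul F$ that is
constant in the variable $\cF^\op$.

\begin{notn}
For $c=(\mathbf t,d)\in\cC$, let $R_c$ be the right adjoint to evaluation at
$c$. Explicitly,
\[
(R_cY)(\Omega,d')=Y^{\Omega^t\times\cD(d',d)} .
\]
We use the same notation when $Y$ is a block system or a vector space.
\end{notn}

\begin{defn}\label{defn:elem}
A map of diagrams is \emph{$p$-elementary} if it is a base change of
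$R_cY'\to R_cY$, where $c\in\cC$ and $Y'\to Y$ is a map in $\cM$ with the
following property. Every fiber of every $Y'(A)\to Y(A)$ is connected, and its
homotopy groups are finite $p$-groups. A \emph{$p$-resolution} is a finite
composite of $p$-elementary maps.
\end{defn}

\noindent The class of $p$-resolutions is closed under base change and finite
products. Every $p$-resolution has objectwise connected fibers.

\begin{defn}
A functor $Z$ from $\cC$ to finite dimensional $\Fp$-vector spaces is
\emph{admissible} if there is an exact sequence $0\to Z\to C^0\to C^1\to\cdots$
in which each $C^i$ is a finite product of functors $R_c\Fp$.
\end{defn}

\begin{lem}\label{lem:admissible}
Every functor from $\cD$ to finite dimensional $\Fp$-vector spaces is
admissible when regarded as a functor on $\cC$.
\end{lem}
\begin{proof}
Since $\cD$ is finite, such a functor embeds in a finite product of functors
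$\Fp^{\cD(-,d)}$. Repeating this on cokernels gives a right resolution by such
products. On $\cF^\op$, the constant functor $\Fp$ is resolved by the \v Cech
complex
\[
\Fp^{\Omega}\to\Fp^{\Omega^2}\to\Fp^{\Omega^3}\to\cdots,
\]
because $\Omega$ is nonempty. Take the tensor product of the two resolutions.
\end{proof}

\subsection{Resolving a Postnikov tower}\label{sec:postnikov}

The next proof is a nonabelian form of dimension shifting.

\begin{prop}\label{prop:shift}
Let $BQ$ be a bounded diagram, let $Z$ be admissible, and let $k\ge1$. If $U$
is the fiber of a map $BQ\to\ul{\Sigma^{k+1}HZ}$, then $U$ receives a
$p$-resolution from a bounded diagram.
\end{prop}
\begin{proof}
We argue by induction on $k$. If $k=1$, the values of $U$ are connected and
aspherical. For nonempty $A$ their fundamental groups are central extensions of
the values of $Q$ by those of $Z$. So $U$ is itself a bounded diagram.

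Suppose $k\ge2$. Choose an exact sequence $0\to Z\to C\to Z'\to0$ in which
$C=\prod_iR_{c_i}\Fp$ is a finite product and $Z'$ is admissible. By
adjunction, the composite $BQ\to\ul{\Sigma^{k+1}HC}$ corresponds to maps
\[
\gamma_i\cn BQ(c_i)\to\ul{\Sigma^{k+1}H\Fp}
\]
in $\cM$. Let $Y_i$ be the fiber of $\gamma_i$. Its values are connected, and
$\pi_1Y_i=Q(c_i)$ because $k\ge2$. Theorem~\ref{thm:cover} provides a
surjection $P_i\to Q(c_i)$ from a bounded block system, and a nullhomotopy of
$\gamma_i$ on $BP_i$. The resulting lift $BP_i\to Y_i$ is onto on fundamental
groups. Its fibers are therefore connected, and their homotopy groups are
finite $p$-groups.

The units of the adjunctions and the chosen nullhomotopies give a commutative
diagram as follows.
\[
\begin{tikzcd}
BQ\ar[r]\ar[d]&\prod_iR_{c_i}BQ(c_i)\ar[d]&\prod_iR_{c_i}BP_i\ar[l]\ar[d]\\
\ul{\Sigma^{k+1}HZ}\ar[r]&\ul{\Sigma^{k+1}HC}&{*}\ar[l]
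\end{tikzcd}
\]
The fibers of the vertical maps form a cospan. Let $U'$ be its pullback:
\[
U'=U\times_{\prod_iR_{c_i}Y_i}\prod_iR_{c_i}BP_i .
\]
The projection $U'\to U$ is a $p$-resolution by definition.

We can also compute $U'$ by first taking the pullbacks of the two rows. The
pullback of the lower row is $\ul{\Sigma^kHZ'}$. Since each $P_i\to Q(c_i)$ is
surjective, the pullback of the upper row is $BQ'$, where
\[
Q'=Q\times_{\prod_iR_{c_i}Q(c_i)}\prod_iR_{c_i}P_i .
\]
At each object of $\cC$ this is a subsystem of a finite product of bounded
block systems, so $BQ'$ is a bounded diagram. Thus $U'$ is the fiber of a map
$BQ'\to\ul{\Sigma^kHZ'}$, and the inductive hypothesis applies to it.
\end{proof}

\begin{cor}\label{cor:relative}
Let $F'\to F$ be a map of $\cD$-diagrams of spectra whose fiber is objectwise
connected, $\pi$-finite, and $p$-primary. For any map $BQ\to\ul F$ from a
bounded diagram, the pullback $BQ\times_{\ul F}\ul{F'}$ receives a
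$p$-resolution from a bounded diagram.
\end{cor}
\begin{proof}
Refine the Whitehead tower of the fiber by the $p$-adic filtration of its
homotopy groups. This gives a finite filtration $0=\Phi_0\to\dots\to\Phi_r$ of
the fiber with quotients $\Sigma^kHZ$, where $k\ge1$ and $Z$ is a functor from
$\cD$ to finite dimensional $\Fp$-vector spaces. Put $F_i=F'/\Phi_i$, so that
$F_0=F'$ and $F_r=F$. Each $F_{i-1}$ is the fiber of a map
$F_i\to\Sigma^{k+1}HZ$. Starting from $F_r$, apply Lemma~\ref{lem:admissible}
and Proposition~\ref{prop:shift} at each stage, and use that $p$-resolutions
are closed under base change and composition.
\end{proof}

Taking $F=0$ resolves any connected $p$-primary $\pi$-finite spectrum. To
include $\pi_0$, we suspend and then take a fiber.

\begin{thm}\label{thm:resolution}
Let $E$ be a $\cD$-diagram of connective $p$-primary $\pi$-finite spectra.
There is a $p$-resolution $U\to\ul E$ such that every value of $U$ is the
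classifying space of a finite groupoid.
\end{thm}
\begin{proof}
Corollary~\ref{cor:relative}, applied to $\Sigma E\to0$, gives a $p$-resolution
$BQ\to\ul{\Sigma E}$ from a bounded diagram. Let $Y$ be its fiber. A
$p$-resolution has connected fibers, so for nonempty $A$ the induced map from
$Q$ to $\pi_1\Sigma E$ is onto. Hence the pullback of $BQ$ along
$\tau_{\ge2}\Sigma E\to\Sigma E$ is a bounded diagram $BQ_0$, where $Q_0$ is
the kernel of that map. We have
\[
Y=BQ_0\times_{\ul{\tau_{\ge2}\Sigma E}}* .
\]
The fiber of $0\to\tau_{\ge2}\Sigma E$ is $\tau_{\ge1}E$, which is connected.
So Corollary~\ref{cor:relative} gives a $p$-resolution $BN\to Y$ from a bounded
diagram.

The fiber of $Y\to BQ$ is $\ul E$. Base change of $BN\to Y$ along $\ul E\to Y$
is therefore a $p$-resolution
\[
U=\fib(BN\to BQ)\to\ul E .
\]
Each value of $U$ is the action groupoid of a finite group acting on a finite
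set.
\end{proof}

\section{Construction of \texorpdfstring{$S$}{S}}\label{sec:S}

We now pass from diagrams to symmetric monoidal groupoids. In
Section~\ref{sec:total} we attach an $E_\infty$-space $M(U)$ to a diagram $U$.
Section~\ref{sec:invariance} shows that resolutions do not change its
$K$-theory. In Section~\ref{sec:proofs} we remove an auxiliary summand and
prove the results of the introduction.

Fix an integer $m\ge1$ and put $\Gamma=\bZ/m$. From now on a \emph{resolution}
is a finite composite of $p$-resolutions for primes $p$ dividing $m$. All
constructions are natural in $U$. We therefore suppress the variable $\cD$ and
write $U(\Omega;A)$ for the value of $U$ at $\Omega\in\cF$ and $A\in\cI$.

\subsection{The $E_\infty$-space of a diagram}\label{sec:total}

The cartesian product of sets is the coproduct in $\cF^\op$. Consequently a
functor $U\cn\cF^\op\to\cM$ determines a lax symmetric monoidal functor from
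$\cF^\op\times\cI$ to spaces \cite[Theorem 2.4.3.18]{HA}. Its structure maps
are the composites
\[
U(\Omega;A)\times U(\Omega';A')\to
U(\Omega\times\Omega';A)\times U(\Omega\times\Omega';A')\to
U(\Omega\times\Omega';A\sqcup A').
\]

\begin{defn}\label{defn:M}
Let $\cH$ be the groupoid whose objects are finite sets, in which a morphism
$A\to A'$ is a bijection together with an element of $\Gamma^{A}$. Thus
$\Aut(A)=\Gamma^A\rtimes\Sigma_A$, and $\cH$ is symmetric monoidal under
disjoint union. This automorphism group acts on the set $\Gamma^A$ by
translations and permutations of coordinates, and it acts on $A$ through
$\Sigma_A$. We obtain a strong symmetric monoidal functor
\[
\rho\cn\cH\to\cF^\op\times\cI,\qquad A\mapsto(\Gamma^A,A).
\]
Define the $E_\infty$-space
\[
M(U)=\colim_\cH U\rho\simeq
\coprod_{n\ge0}U(\Gamma^n;\mathbf n)_{h(\Gamma\wr\Sigma_n)} .
\]
\end{defn}

\noindent If the values of $U$ are finite groupoids, then $M(U)$ is a symmetric
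monoidal groupoid with finite isotropy.

\begin{lem}\label{lem:constant}
For a connective spectrum $E$, there is a natural equivalence
$K(M(\ul E))\simeq K(\cH)\oplus E$.
\end{lem}
\begin{proof}
The map from $\ul E$ to the constant functor induces a map of
$E_\infty$-spaces $M(\ul E)\to B\cH\times\Omega^\infty E$. It is an equivalence
over every nonempty set $A$. Translation by a point lying over a nonempty set
thus annihilates the relative homology, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Resolutions are $K$-theory equivalences}\label{sec:invariance}

\begin{prop}\label{prop:invariance}
If $U'\to U$ is a resolution, then $K(M(U'))\to K(M(U))$ is an equivalence.
\end{prop}
\begin{proof}
We may assume that $U'\to U$ is a base change of $R_cY'\to R_cY$ as in
Definition~\ref{defn:elem}, with $c=(\mathbf t,d)$ and $p\mid m$. The fibers
$\Psi$ of $q\cn M(U')\to M(U)$ are finite products of fibers of $Y'\to Y$. So
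they are connected, and they are acyclic with coefficients in any prime field
other than $\Fp$. By Lemma~\ref{lem:criterion}, it is enough to show that each
group $H_n(M(U),M(U');\Fp)$ is annihilated by an element of $\pi_0M(U')$.

Let $\cL_b$ be the local system $H_b(\Psi;\Fp)$ on $M(U)$. The Serre spectral
sequence gives that relative homology group a finite filtration, whose
quotients are subquotients of the groups
\begin{equation}\label{eq:E2}
H_a(M(U);\cL_b),\qquad a+b=n-1,\quad b\ge1 .
\end{equation}
Choose $r$ with $p^r>n$, and let $z\in M(U')$ be the base point of
$U'(\Gamma^r;\mathbf r)$. Translation by $z$ is a self-map of the fibration
$q$. We will show that it acts as zero on the groups \eqref{eq:E2}. A power of
$z$ then annihilates the relative homology in degree $n$, as required.

Put $G=\Gamma^r$, and let $G$ act on $X=G^t$ by diagonal translation. The
action is free because $t\ge1$. Over $A\in\cH$, with $\Omega=\Gamma^A$,
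translation by $z$ is the composite
\begin{equation}\label{eq:translation}
U(\Omega;A)\to U(\Omega\times G;A)\to U(\Omega\times G;A\sqcup\mathbf r),
\end{equation}
and likewise for $U'$. Both maps are equivariant for $\Aut(A)\times G$, where
$G\subset\Aut(\mathbf r)$ acts only by translation on the second factor of
$\Omega\times G$. In particular, $G$ acts trivially on $U(\Omega;A)$.

Since $(\Omega\times G)^t=\Omega^t\times X$, we have
$(R_cY)(\Omega\times G)=(R_cY)(\Omega)^X$, and the projection to $\Omega$
induces the diagonal. The same holds for $Y'$. Hence the base change of
$U'(\Omega\times G;A)$ along the first map of \eqref{eq:translation} is the
$X$-fold fiber power of $U'(\Omega;A)$ over $U(\Omega;A)$, with $G$ permuting
the factors. Let $M_X$ be the $X$-fold fiber power of $q$. Taking homotopy
orbits, we find that translation by $z$ factors as follows, where $\delta$ is
the diagonal.
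\[
\begin{tikzcd}
M(U')\ar[r,"\delta"]\ar[d,"q"']&M_X\ar[r]\ar[d]&(M_X)_{hG}\ar[r]\ar[d]&
M(U')\ar[d,"q"]\\
M(U)\ar[r,equal]&M(U)\ar[r]&M(U)\times BG\ar[r]&M(U)
\end{tikzcd}
\]
Let $\cL_b^X$ be the local system $H_b(\Psi^X;\Fp)$ on $M(U)$. The map that the
middle square induces on $H_a(M(U);\cL_b^X)$ is invariant under $G$. It
therefore suffices to show that
\[
\delta_*\cn H_a(M(U);\cL_b)\to H_a(M(U);\cL_b^X)
\]
becomes zero in the $G$-coinvariants of its target.

Because $\Psi$ is connected, its homology splits canonically as
$H_0\oplus H_{>0}$. The K\"unneth theorem gives a decomposition of local
systems
\[
\cL_b^X=\bigoplus_\Delta\cL^\Delta,\qquad
\Delta\subset X,\quad 1\le|\Delta|\le b,
\]
where $\cL^\Delta$ is the summand whose tensor factors have positive degree
exactly at the elements of $\Delta$. An element $g\in G$ carries $\cL^\Delta$
to $\cL^{g\Delta}$. Write $\delta_*=\sum\delta_\Delta$ accordingly. The
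diagonal is $G$-invariant, so $g\delta_\Delta=\delta_{g\Delta}$. In the
coinvariants, the orbit of $\Delta$ thus contributes $\delta_\Delta$ multiplied
by the size of that orbit.

The stabilizer of $\Delta$ acts freely on $\Delta$, so its order is at most
$b<p^r$. Since $p^r$ divides $|G|$, the size of each orbit is divisible by $p$.
Every contribution is therefore zero.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

At this point we have realized $K(\cH)\oplus E$. The next step rationalizes the
first summand and leaves the second one unchanged.

\begin{thm}\label{thm:technical}
Let $E$ be a $\cD$-diagram of connective spectra, and let $U\to\ul E$ be a
resolution whose source takes values in finite groupoids. There is a
$\cD$-diagram $S(U)$ of symmetric monoidal groupoids with finite isotropy and
faithful translations, together with an equivalence
\[
K(S(U))\simeq E\oplus H\bQ .
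\]
Both are natural in the map $U\to\ul E$.
\end{thm}
\begin{proof}
For $j\ge2$, let $\kappa_j\cn\cH\to\cH$ send $A$ to $A\times\mathbf j$. This is
the $j$-fold sum of the identity functor, so $K(\kappa_j)$ is multiplication by
$j$. The inclusion of $A$ as $A\times\{1\}$, together with the corresponding
restriction $\Gamma^{A\times\mathbf j}\to\Gamma^A$, defines a monoidal natural
transformation $\rho\Rightarrow\rho\kappa_j$. We obtain maps of
$E_\infty$-spaces
\[
\psi_j\cn M(U)\to M(U)
\]
that are natural in $U$. For the constant functor at $\Omega^\infty E$, the map
$\psi_j$ is $\kappa_j\times1$ on $B\cH\times\Omega^\infty E$.

By Proposition~\ref{prop:invariance} and Lemma~\ref{lem:constant}, the
$K$-theory of the sequence
\begin{equation}\label{eq:sequence}
M(U)\xrightarrow{\psi_2}M(U)\xrightarrow{\psi_3}M(U)\xrightarrow{\psi_4}\cdots
\end{equation}
is thus the sequence of self-maps $j\oplus1$ of $K(\cH)\oplus E$. Its colimit
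is $(K(\cH)\otimes\bQ)\oplus E$. We have $K_0(\cH)=\bZ$, and the higher
$K$-groups of $\cH$ are torsion by Proposition~\ref{prop:restrictions}. So
$K(\cH)\otimes\bQ\simeq H\bQ$. Define $S(U)$ by applying
Lemma~\ref{lem:telescope} to \eqref{eq:sequence} and then applying
Lemma~\ref{lem:faithful}.
\end{proof}

\begin{cor}\label{cor:Q}
For any $\cD$-diagram $E$ of connective $\pi$-finite spectra, there is a
$\cD$-diagram $S$ of symmetric monoidal groupoids with finite isotropy and
faithful translations such that $K(S)\simeq E\oplus H\bQ$.
\end{cor}
\begin{proof}
The diagram $E$ is the product of finitely many $p$-primary diagrams. Let $m$
be the product of the primes that occur. The product of the $p$-resolutions
given by Theorem~\ref{thm:resolution} is a resolution of $\ul E$, and
Theorem~\ref{thm:technical} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagrams}]
Apply Lemma~\ref{lem:basechange} to the diagram of Corollary~\ref{cor:Q}, using
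the natural inclusion $\pi_0E\oplus\bZ\to\pi_0E\oplus\bQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Put $E_j=\tau_{\le j}(E/p^j)$ for $j\ge1$, and put $E_0=0$. These spectra are
connected, $\pi$-finite, and $p$-primary, and their limit is $E_p^\wedge$.
Since $\pi_1E_j=\pi_1E/p^j$, each map $E_{j+1}\to E_j$ has connected fiber.

Starting with $Q_0=1$, use Corollary~\ref{cor:relative} to choose bounded
diagrams $BQ_j$ and $p$-resolutions
\[
BQ_{j+1}\to BQ_j\times_{\ul{E_j}}\ul{E_{j+1}} .
\]
By induction, each $BQ_j\to\ul{E_j}$ is a $p$-resolution, and these maps form a
tower. Take $m=p$. Theorem~\ref{thm:technical}, followed by
Lemma~\ref{lem:basechange} for $\bZ\subset\bQ$, gives a tower $S_j$ whose
$K$-theory is the tower $E_j\oplus H\bZ$.

Each map $BQ_{j+1}\to BQ_j$ has connected fibers. Hence
$M(BQ_{j+1})\to M(BQ_j)$ is full and bijective on isomorphism classes. The
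constructions of Lemmas~\ref{lem:faithful}, \ref{lem:telescope},
and~\ref{lem:basechange} preserve this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly \eqref{main:2} implies \eqref{main:1}. A finitely generated torsion
abelian group is finite, so \eqref{main:1} implies \eqref{main:3} by
Proposition~\ref{prop:restrictions}.

Assume \eqref{main:3}. Every symmetric monoidal groupoid is equivalent to a
permutative one, so we need only arrange finite isotropy and faithful
translations. If $E$ is a 1-type, then $\Omega^\infty E$ is a Picard groupoid
whose automorphism groups are $\pi_1E$, and we take that groupoid.

Otherwise $\pi=\pi_0E$ is infinite. The spectrum $E$ is the fiber of a map
\[
\beta\cn H\pi\to\Sigma\tau_{\ge1}E .
\]
The target is $\pi$-finite, so $N\beta=0$ for some $N\ge1$. Choose a free
abelian subgroup $L\subset\pi$ of finite index, and put $\bar\pi=\pi/NL$. The
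restriction of $\beta$ to $H(NL)$ is null, so $\beta$ factors through
$H\bar\pi$. Let $\bar E$ be the fiber of such a factorization. Then $\bar E$ is
connective and $\pi$-finite, and
\[
E\simeq\bar E\times_{H\bar\pi}H\pi .
\]

Corollary~\ref{cor:Q} gives a groupoid $S$ with finite isotropy and faithful
translations such that $K(S)\simeq\bar E\oplus H\bQ$. Since $\pi$ is infinite
and finitely generated, it admits a nonzero homomorphism to $\bQ$. Together
with the quotient map, this gives a homomorphism
$\phi\cn\pi\to\bar\pi\oplus\bQ$ with torsion cokernel. The groupoid $\phi^*S$
again has finite isotropy and faithful translations. By
Lemma~\ref{lem:basechange},
\[
K(\phi^*S)\simeq(\bar E\oplus H\bQ)\times_{H\bar\pi\oplus H\bQ}H\pi
\simeq\bar E\times_{H\bar\pi}H\pi\simeq E.\qedhere
\]
\end{proof}

\begin{thebibliography}{MOPSV22}

\bibitem[Ati61]{At}
M.~F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math.
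IH\'ES \textbf{9} (1961).

\bibitem[BP72]{BP}
M.~Barratt and S.~Priddy, \emph{On the homology of non-connected monoids and
their associated groups}, Comment. Math. Helv. \textbf{47} (1972).

\bibitem[DdSMS99]{DDMS}
J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann, and D.~Segal, \emph{Analytic pro-$p$
groups}, second ed., Cambridge University Press, 1999.

\bibitem[Ell97]{El}
G.~Ellis, \emph{Spaces with finitely many non-trivial homotopy groups all of
which are finite}, Topology \textbf{36} (1997).

\bibitem[FP78]{FP}
Z.~Fiedorowicz and S.~Priddy, \emph{Homology of classical groups over finite
fields and their associated infinite loop spaces}, Lecture Notes in Math.,
vol.~674, Springer, 1978.

\bibitem[Fr\"o75]{Fr}
R.~Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math.
Scand. \textbf{37} (1975).

\bibitem[FK19]{FK}
D.~Fuentes-Keuthan, \emph{Modelling connective spectra via multicategories},
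arXiv:1909.11148.

\bibitem[Gla16]{Gl}
S.~Glasman, \emph{Day convolution for $\infty$-categories}, Math. Res. Lett.
\textbf{23} (2016).

\bibitem[Gra76]{Gr}
D.~Grayson, \emph{Higher algebraic $K$-theory II (after Daniel Quillen)},
Lecture Notes in Math., vol.~551, Springer, 1976.

\bibitem[GJO19]{GJO19}
N.~Gurski, N.~Johnson, and A.~M. Osorno, \emph{The 2-dimensional stable
homotopy hypothesis}, J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[GJO20]{GJO}
N.~Gurski, N.~Johnson, and A.~M. Osorno, \emph{2-categorical opfibrations,
Quillen's Theorem B, and $S^{-1}S$}, arXiv preprint, 2020.

\bibitem[KT76]{KT}
D.~M. Kan and W.~P. Thurston, \emph{Every connected space has the homology of a
$K(\pi,1)$}, Topology \textbf{15} (1976).

\bibitem[Leh24]{Le}
G.~Lehner, \emph{Group completion via the action $\infty$-category},
arXiv:2405.12118.

\bibitem[Lor10]{Lo}
K.~Lorensen, \emph{Groups with the same cohomology as their pro-$p$
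completions}, J. Pure Appl. Algebra \textbf{214} (2010).

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Man10]{Ma}
M.~A. Mandell, \emph{An inverse $K$-theory functor}, Doc. Math. \textbf{15}
(2010).

\bibitem[MS76]{MS}
D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion''
theorem}, Invent. Math. \textbf{31} (1976).

\bibitem[MOPSV22]{MOPSV}
L.~Moser, V.~Ozornova, S.~Paoli, M.~Sarazola, and P.~Verdugo, \emph{Stable
homotopy hypothesis in the Tamsamani model}, Topology Appl. \textbf{316}
(2022).

\bibitem[Qui68]{Q68}
D.~Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra
\textbf{10} (1968).

\bibitem[Qui72]{Q72}
D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups
over a finite field}, Ann. of Math. \textbf{96} (1972).

\bibitem[SS12]{SS}
S.~Sagave and C.~Schlichtkrull, \emph{Diagram spaces and symmetric spectra},
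Adv. Math. \textbf{231} (2012).

\bibitem[Tho95]{Th}
R.~W. Thomason, \emph{Symmetric monoidal categories model all connective
spectra}, Theory Appl. Categ. \textbf{1} (1995).

\bibitem[Wei13]{We}
C.~A. Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics, vol.~145,
American Mathematical Society, 2013.

\end{thebibliography}

\end{document}
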